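# Passage through a regularized visible–invisible two-fold: nonlinear systems, resonances and the exact rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristiansen and Hogan proved that regularization selects a distinguished forward orbit $U$ from a visible–invisible two-fold in $\mathbb R^3$. Their theorem concerns the piecewise linear truncation, the arctan regularization and a non-integer eigenvalue ratio, and gives an $o(1)$ estimate. We prove the selection for the full nonlinear system and for general monotone regularizations. If the regularization function has negative Schwarzian derivative, as arctan and tanh do, no non-resonance condition is needed. Without some such condition, the selection can fail for every funnel orbit. The deviation from $U$ has exact order $\sqrt{\epsilon\log(1/\epsilon)}$, and the derivative of the transition map is $O(\sqrt{\epsilon/\log(1/\epsilon)})$.

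## 1. Introduction

### 1.1 Setting

Let $X^\pm$ be $C^\infty$ vector fields on an open set containing $q=0\in\mathbb R^3$, with coordinates $\mathbf x=(x,y,z)$. The Filippov system follows $X^\pm$ in $\pm y>0$. On $\Sigma=\{y=0\}$ it allows convex combinations of the two fields. As in [KH19], we take a visible–invisible two-fold in the form

$$X^\pm=X_0^\pm+\big(O(|\mathbf x|),\,O(|y|+|\mathbf x|^2),\,O(|\mathbf x|)\big),$$
$$X_0^+=(c/\beta,\;bz,\;1),\qquad X_0^-=(-1,\;-\beta x,\;\gamma/b),$$

and assume

$$b,\beta>0,\qquad \Delta:=(c-\gamma)^2-4b\beta>0,\qquad c\pm\gamma>\sqrt\Delta. \tag{A}$$

The *truncated system* is $X^\pm=X_0^\pm$ on $\mathbb R^3$.

Let $A,B$ be the $y$-components of $X^+,X^-$, and put $D=A-B$. The stable and unstable sliding regions are the subsets $\{A<0<B\}$ and $\{B<0<A\}$ of $\Sigma$. The sliding field is $Z/(B-A)$, where $Z=(BX^+-AX^-)|_\Sigma$. The linear part of $Z$ at $q$ is

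$$\dot x=-cx+bz,\qquad \dot z=-\beta x-\gamma z. \tag{1}$$

Its eigenvalues $\lambda_\pm$ and eigenvectors $(1,\mu_\pm)$ are given by

$$\lambda_\pm=\frac{-(c+\gamma)\pm\sqrt\Delta}{2}<0,\qquad \mu_\pm=\frac{c-\gamma\pm\sqrt\Delta}{2b}>0 .$$

Put $\xi=\lambda_-/\lambda_+>1$. Since $c\gamma+b\beta=\lambda_+\lambda_->0$, the vectors $X^\pm(q)$ are independent.

Formally conjugate hyperbolic $C^\infty$ germs of vector fields are $C^\infty$ conjugate [St, Ch]. The Poincaré–Dulac normal form therefore gives smooth coordinates $(u,w)$ on $\Sigma$ near $q$ in which

$$Z=\lambda_+\big(u\,\partial_u+(\xi w+\sigma u^\xi)\,\partial_w\big),\qquad \sigma=0\ \text{ if }\xi\notin\mathbb N .$$

We normalize them so that $\partial_u=(1,\mu_+)$ and $X^+w>0$ at $q$. For the truncated system, we take $(u,w)$ linear and $\sigma=0$.

The *funnel* $\mathcal F$ consists of the points whose forward $Z$-orbit stays in the stable sliding region and tends to $q$ tangent to $(1,\mu_+)$. Near $q$ these orbits are

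$$w=a|u|^\xi+\sigma u^\xi\log|u|,\qquad u<0,\quad a\in\mathbb R .$$

Let $\mathcal B$ consist of $\mathcal F$ and all points whose forward orbit first meets $\Sigma$ in $\mathcal F$. This set is open in $\mathbb R^3$. The label $a$ defines a continuous function on $\mathcal B$ that is constant along orbits.

The regularized system is

$$X_\epsilon=p(y/\epsilon)X^++(1-p(y/\epsilon))X^- .$$

In the notation of [KH19], $p=(1+\phi)/2$. We assume:

**(R)** $p\in C^1(\mathbb R)$ is nondecreasing, $p(-\infty)=0$, $p(\infty)=1$, and $\sup_Y|Y|p'(Y)<\infty$. Near the point $Y_w$ with $p(Y_w)=\beta/(\beta+b\mu_+)$, the function $p$ is $C^\infty$ and $p'>0$.

Let $U$ be the forward $X^+$-orbit of $q$. Fix $\nu>0$ such that $U$ reaches $\{y=\nu\}$ at a point $q_{\rm out}$, with $A>0$ on the arc $(q,q_{\rm out}]$. Every small $\nu$ qualifies, and every $\nu$ does for the truncated system.

For $\mathbf x\in\mathcal B$, let $\mathcal L_\epsilon(\mathbf x)$ be the first intersection of its $X_\epsilon$-orbit with $\{y=\nu\}$, counted from the time at which its Filippov orbit first meets $\Sigma$.

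### 1.2 Previous results

The strongest result on $\mathcal L_\epsilon$ that I know of is the main theorem of Kristiansen and Hogan [KH19]. It assumes the truncated system, $\phi=\frac2\pi\arctan$ and $\xi\notin\mathbb N$. It states that

$$|\mathcal L_\epsilon-q_{\rm out}|+\|D\mathcal L_\epsilon\|=o(1)$$

on a thin entry section in the funnel that avoids the weak eigenline.

Their last section sketches extensions to Sotomayor–Teixeira functions and to functions with algebraic tails, and suggests a possible approach to $\tanh$. For nonlinear systems they propose a further hypothesis, (D): the entry section stays away from an $\epsilon$-dependent weak canard. They note that (D) is implicit, and they expect it to depend on $\phi$.

Related work concerns the canards themselves. The weak canard of the regularized two-fold was constructed in [KH15] for $\xi\notin\mathbb N$. Canards and resonance at folded nodes were studied in [Be, SW]. Their bifurcations at integer ratios were found by Wechselberger [We] in the odd case and by Kristiansen [Kr] in the even case. The paper [Kr] also discusses its method for the two-fold.

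### 1.3 New results

Let $Sp=p'''/p'-\frac32(p''/p')^2$ be the Schwarzian derivative. Let $\mathcal T$ be the map along $X^+$ from a neighbourhood of $q$ to $\{y=\nu\}$. Put

$$\mathbf e=\partial_x\mathcal T(q)\ne0,\qquad \kappa=\frac{p'(Y_w)(\beta+b\mu_+)^2}{|\lambda_+|},\qquad \tau(\epsilon)=\int_0^1\big(1-p(t^2/\epsilon)\big)\,dt .$$

Always $\tau(\epsilon)\to0$. If $1-p(Y)=O(Y^{-r})$ as $Y\to\infty$ for some $r>1/2$, then $\tau(\epsilon)=O(\sqrt\epsilon)$.

We also need two negative constants. Put $z^*=\mu_++2\gamma/b$ and
$$I_+=1-c\mu_+/\beta=\lambda_-\mu_+/\beta .$$
If $z^*\ge0$, put $I_-=-1-cz^*/\beta$. If $z^*<0$, let $(I_-,0)$ be the first point at which the orbit of (1) from $(-1,z^*)$ meets $z=0$. Step 4 of Section 5 shows that this point exists.

**Theorem 1.** *Assume (A), (R) and one of the following:*

- *(i) $\xi\notin\mathbb N$;*
- *(ii) $\xi\in\mathbb N$ and $\sigma\neq0$;*
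- *(iii) $\xi\in\mathbb N$, $\sigma=0$ and $Sp(Y_w)<0$.*

*There are $J>0$ and a nonzero polynomial $P$ with the following property. Let $K$ be a compact subset of $\{\mathbf x\in\mathcal B:P(a(\mathbf x))\ne0\}$. As $\epsilon\to0$, the orbit of $\mathbf x\in K$ converges to its Filippov orbit up to $q$, followed by $U$ up to $q_{\rm out}$. For small $\epsilon$, the map $\mathcal L_\epsilon$ is defined and $C^1$ near $K$. Uniformly on $K$,*

$$\mathcal L_\epsilon(\mathbf x)=q_{\rm out}+\sqrt{\frac J\kappa\,\epsilon\log\frac1\epsilon}\;\big(I_\pm\mathbf e+o(1)\big)+O(\tau(\epsilon)), \tag{2}$$

$$\|D\mathcal L_\epsilon(\mathbf x)\|=O\Big(\sqrt{\epsilon/\log(1/\epsilon)}\Big), \tag{3}$$

*where $\pm$ is the sign of $P(a(\mathbf x))$. Moreover:*

- *In case (i), $J=\xi-1$ and $P$ is a multiple of $a$.*
- *In case (ii), $J=\xi-1$ and $P$ is constant, so no funnel orbit is excluded.*
- *In case (iii), $\xi\le J\le3(\xi-1)$ and $\deg P\le3$, so at most three funnel orbits are excluded. For the truncated system, $P$ is a multiple of $a^\ell$ and $J=\ell(\xi-1)$, with $\ell\in\{2,3\}$.*

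For $\phi=\frac2\pi\arctan$ we have $Sp=-2/(1+Y^2)^2$, and for $\phi=\tanh$ we have $Sp=-2$. Also $Sp<0$ for the error function, and for the Sotomayor–Teixeira cubic $(3Y-Y^3)/2$ on $(-1,1)$. For these four functions, Theorem 1 applies to **every** system satisfying (A), and $|\mathcal L_\epsilon-q_{\rm out}|$ has exact order $\sqrt{\epsilon\log(1/\epsilon)}$.

For the truncated system, the only excluded orbit is the weak eigenline. Thus Theorem 1 contains the theorem of [KH19] and shows that its non-resonance hypothesis is unnecessary.

The next theorem shows that neither the exclusion in (i) nor the condition on $p$ in (iii) can be dropped.

**Theorem 2.** *Assume (A) and (R).*

*(a) Let $\xi\notin\mathbb N$. For some $u_0>0$, there are orbit segments of $X_\epsilon$ converging to $\{y=w=0,\ |u|\le u_0\}$. They enter the unstable sliding region instead of following $U$.*

*(b) Consider the truncated system with $\xi\in\mathbb N$. There is an arbitrarily $C^1$-small smooth perturbation of $p$, supported near $Y_w$ and preserving (R), with the following property. For every compact $K\subset\mathcal B$, the forward orbits of $K$ stay bounded away from $q_{\rm out}$ as $\epsilon\to0$.*

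For $\xi\notin\mathbb N$, the curve $w=0$ is the unique $C^\infty$ invariant curve of $Z$ tangent to the weak direction. So (D) is replaced by an explicit condition, avoidance of this curve, which does not depend on the regularization.

Call a point *regular* if $y\neq0$, or $A<0$, or $B>0$.

**Corollary 3.** *Under the hypotheses of Theorem 1, suppose that the Filippov orbit of $q_{\rm out}$ reaches a point of $\mathcal B$ with $P(a)\ne0$ through regular points only. Then, for small $\epsilon$, the corresponding return map on a fixed disc about $q_{\rm out}$ in $\{y=\nu\}$ has a unique fixed point. This point satisfies (2), and its multipliers are $O(\sqrt{\epsilon/\log(1/\epsilon)})$.*

**Sources of ideas.** The coordinates in Section 3 are the blow-up charts of [SW, KH15]. The fact that an orbit jumping downwards lands outside the funnel comes from [KH19]. The evaluation of higher variational equations by sums of Hermite products follows [Kr]. Theorem 2(b) rests on the resonance phenomenon of Ackerberg and O'Malley [AO].

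## 2. Passage through regular points

The variational equation of $X_\epsilon$ is

$$\dot V=\mathcal A(t)V+\chi(t)V_y\,(X^+-X^-),\qquad \chi=\epsilon^{-1}p'(y/\epsilon)\ge0, \tag{4}$$

where $\mathcal A=pDX^++(1-p)DX^-$ is locally bounded. On any time interval where $y$ is monotone,

$$\int\chi\,|\dot y|\,dt\le1. \tag{5}$$

**Lemma 4.** *Let $\epsilon_j\to0$ and $X_j^\pm\to X^\pm$ in $C^1_{\rm loc}$. Let $\mathbf x(t)$, $0\le t\le T$, be a Filippov solution of $X^\pm$ consisting of regular points. Let $\mathbf x_j(t)$ solve the $\epsilon_j$-regularization of $X_j^\pm$, with $\mathbf x_j(0)\to\mathbf x(0)$. Then $\mathbf x_j\to\mathbf x$ uniformly, and the linearized flows along $\mathbf x_j$ are uniformly bounded on $[0,T]$.*

*Proof.* Stop the solutions when they leave a compact neighbourhood of $\mathbf x([0,T])$. Along a subsequence they converge uniformly, and $p(y_j/\epsilon_j)$ converges weak-$*$ to a function with values in $[0,1]$. That function equals $1$ where the limit has $y>0$, and $0$ where it has $y<0$. So the limit is a Filippov solution.

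Filippov solutions are forward unique at points of $\Sigma$ where $A<0$ or $B>0$ [Fi, §10, Theorem 2]. Hence $\mathbf x_j\to\mathbf x$ on $[0,T]$.

At a regular point of $\Sigma$, either $AB>0$ or $D<0$. So $[0,T]$ splits into finitely many compact intervals, on each of which $\mathbf x(t)$ satisfies one of the following conditions.

- *$y\neq0$.* Then $\chi\le C/|y_j|$ is bounded, by (R).
- *$AB>0$.* Then $|\dot y_j|$ is bounded below, and (5) bounds $\int\chi\,dt$.
- *$D<0$.* Write $V=V_0+r(X_j^+-X_j^-)$ with $r=V_y/D_j$. Equation (4) gives $\dot V_0=O(|V|)$ and $\dot r=\chi D_jr+O(|V|)$. Since $\chi D_j\le0$, we get $\frac d{dt}(|V_0|^2+r^2)\le C(|V_0|^2+r^2)$.

In each case Gronwall's inequality gives the bound. ∎

## 3. The equation near the weak direction

Extend $u,w$ independently of $y$. Put $Y=y/\epsilon$ and $\rho=\sqrt{\epsilon/\kappa}$. At the base point $(u,w,Y,\epsilon)=(0,0,Y_w,0)$,

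$$X_\epsilon=\frac{|\lambda_+|}{\beta+b\mu_+}\,\partial_u .$$

So near this point $u$ can serve as the independent variable, and

$$v:=\frac{dw}{du}=\frac{X_\epsilon w}{X_\epsilon u}=G(u,w,Y,\epsilon)$$

is smooth. The function $g(Y)=G(0,0,Y,0)$ is a Möbius transformation of $p(Y)$, with $g(Y_w)=0$ and $g'(Y_w)>0$. We use $v$ as a coordinate in place of $Y$.

**Lemma 5.** *Near the base point, the orbits satisfy*

$$w'=v,\qquad \rho^2v'=k(u,w,v)\,(uv-\xi w-\sigma u^\xi)+\rho^2f(u,w,v,\rho), \tag{6}$$

*where $k,f$ are smooth and $k(0,0,g(Y))=g'(Y)/g'(Y_w)$. After a substitution $w\mapsto w+\rho^2Q$, $v\mapsto v+\rho^2Q_u$, with $Q(u,\rho)$ a polynomial, we may also assume*

$$f(u,0,0,\rho)=O\big((|u|+|\rho|)^\xi\big). \tag{7}$$

*For the truncated system, $f=Q=0$ and $k$ depends only on $v$.*

*Proof.* We have
$$\epsilon v'=G_Y\,\frac{X_\epsilon y}{X_\epsilon u}+\epsilon(G_u+vG_w).$$

At points of $\Sigma$ near $q$, the plane spanned by $X^\pm$ is a graph $dy=\omega_1du+\omega_2dw$. It contains $Z$, so $\omega_1u+\omega_2(\xi w+\sigma u^\xi)=0$. Thus $\omega_2=u\omega_0$ and $\omega_1=-(\xi w+\sigma u^\xi)\omega_0$ for a smooth function $\omega_0$. At $\epsilon=0$ it follows that

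$$\frac{B+p(Y)D}{X_\epsilon u}=\omega_0(u,w)\,(uG-\xi w-\sigma u^\xi).$$

Differentiate in $Y$ at $w=0$, $Y=Y_w$. There $B+pD=O(u^2)$ and $D=(\beta+b\mu_+)u+O(u^2)$. Comparing terms of order $u$ gives $\omega_0(0,0)g'(Y_w)=\kappa$. This proves (6) with $k=\omega_0G_Y/\kappa$, evaluated at $\epsilon=0$. For the truncated system, $G=g$, $\omega_0$ is constant, and there is no remainder.

To obtain (7), suppose that the Taylor series of $f(u,0,0,\rho)$ starts with a homogeneous polynomial $f_i$ of degree $i<\xi$. A substitution with $Q$ homogeneous of degree $i$ preserves the form (6), with the same $k$ and $\sigma$. It creates no terms of lower degree, and it replaces $f_i$ by

$$f_i+uQ_u-\xi Q-\rho^2Q_{uu}.$$

The operator acting on $Q$ is triangular in the basis $u^j\rho^{i-j}$, with diagonal entries $j-\xi\ne0$. So $f_i$ can be removed. Repeating this for all $i<\xi$ gives (7). ∎

Put $\eta=\rho/u$ and $\zeta=w/u$. With a dot denoting $\eta^2u\,d/du$, equation (6) becomes

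$$\dot u=\eta^2u,\qquad\dot\eta=-\eta^3,\qquad\dot\zeta=\eta^2(v-\zeta),\qquad\dot v=k\cdot(v-\xi\zeta-\sigma u^{\xi-1})+u\eta^2f .$$

This system is smooth near the origin, where its eigenvalues are $0,0,0,1$. Fix an integer $N\ge3\xi+4$. The centre manifold theorem [Ke] gives a locally invariant $C^N$ graph $v=\Psi(u,\eta,\zeta)$ with $\Psi(0)=0$. We use it for both signs of $u$. For the truncated system, the last three equations do not involve $u$, and we choose $\Psi$ independent of $u$.

The invariance equation is

$$k\cdot(\Psi-\xi\zeta-\sigma u^{\xi-1})=\eta^2\big[u\Psi_u-\eta\Psi_\eta+(\Psi-\zeta)\Psi_\zeta-uf\big]. \tag{8}$$

**Lemma 6.** *We have $\Psi=\xi\zeta+\sigma u^{\xi-1}+\eta^2\psi$, where $\psi\in C^{N-1}$ and*

$$\psi(u,\eta,0)=O\big(|\sigma||u|^{\xi-1}+|u|^{\xi+1}\big).$$

*In particular, $\Psi_\zeta=\xi+O(\eta^2)$ and $\Psi(u,\eta,0)=O(|u|)$.*

*Proof.* The form of $\Psi$ follows from (8), since $k(0)=1$.

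Let $\Psi_j(\eta)$ be the Taylor coefficient of $u^j$ in $\Psi(u,\eta,0)$. Take $j<\xi+1$ if $\sigma=0$, and $j<\xi-1$ otherwise. Suppose that all lower coefficients vanish. By (7), the coefficient of $u^j$ in (8) at $\zeta=0$ gives

$$\eta^3\Psi_j'=-r_j(\eta)\Psi_j,$$

with $r_j$ continuous and $r_j(0)=1$. On either side of $\eta=0$, every nonzero solution is unbounded as $\eta\to0$. Hence $\Psi_j=0$. By induction all these coefficients vanish, and so do the corresponding coefficients of $\psi(u,\eta,0)$. Taylor's theorem gives the estimate. ∎

Let $d=v-\Psi$ be the deviation from this manifold. By invariance, (6) is equivalent to

$$w'=\Psi+d,\qquad \rho^2d'=u\,\Lambda(u,\eta,\zeta,d)\,d, \tag{9}$$

with $\Lambda\in C^{N-2}$ and $\Lambda(0)=1$. Fix $\theta>0$ so small that all these functions are defined near the box

$$\mathcal N=\{|u|,|\eta|,|\zeta|,|d|\le\theta\},$$

and that $\Lambda\ge\frac12$ and $\Lambda+d\Lambda_d\ge\frac12$ on $\mathcal N$. Put $L=1/\theta$.

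Write $\psi=\psi(u,\eta,0)+\zeta\psi_1$. By Lemma 6, the quantity $\alpha=w/|u|^\xi$ satisfies

$$u\alpha'=\eta^2\psi_1\alpha+O\big(|\sigma|+\rho^2+|u|^{1-\xi}|d|\big)\qquad\text{in }\mathcal N. \tag{10}$$

Its integrating factor is uniformly bounded above and below, because

$$\int_{|u|\ge L\rho}\eta^2\,\frac{du}{|u|}=\theta^2 . \tag{11}$$

## 4. The splitting function

With $u=\rho s$ and $w=\rho W$, equation (6) becomes

$$W''=k(\rho s,\rho W,W')\,(sW'-\xi W-\sigma\rho^{\xi-1}s^\xi)+\rho f(\rho s,\rho W,W',\rho). \tag{12}$$

For $|s|\ge L$, the solutions on the invariant manifold are those of

$$W'=\Psi(\rho s,1/s,W/s). \tag{13}$$

Let $W(s;h,\rho)$ be the solution of (12) that has $W(-L)=h$ and satisfies (13) at $s=-L$. It vanishes for $h=\rho=0$, so it exists on any given compact interval for small $(h,\rho)$. Define the $C^N$ function

$$M(h,\rho)=W'(L)-\Psi\big(\rho L,1/L,W(L)/L\big).$$

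**Proposition 7.**

*(a) If $\sigma=0$, then $M(0,\rho)=O(\rho^{\xi+1})$. If $\sigma\ne0$, then $M(0,\rho)=M_0\rho^{\xi-1}+O(\rho^\xi)$ with $M_0\neq0$.*

*(b) $M_h(0,0)\ne0$ if and only if $\xi\notin\mathbb N$.*

*(c) If $\xi\in\mathbb N$ and $Sp(Y_w)<0$, then $M(\cdot,0)$ has a zero of order $\ell\in\{2,3\}$ at $h=0$.*

*Proof.* We start with two observations.

*Growth of Taylor coefficients.* Restrict to $h=0$ or to $\rho=0$, and call the remaining parameter $t$. Let $W_j(s)$ be the Taylor coefficient of $t^j$ in $W$, for $j\le N-2$. Differentiating (13) gives, for $s\le-L$,

$$W_j'=s^{-1}\Psi_\zeta(0,1/s,0)W_j+F_j .$$

Here $F_j$ is a polynomial in $s,W_1,\dots,W_{j-1}$ whose coefficients are bounded functions of $s$. By induction, $W_j$ and $W_j'$ grow at most polynomially as $s\to-\infty$.

Now suppose $M=O(t^{j+1})$. On compact subsets of $[L,\infty)$, the function $W$ then differs by $O(t^{j+1})$ from the solution of (13) with the same value at $L$. So the same induction applies as $s\to+\infty$, up to order $j$. Call a function *tame* if it and its derivative grow at most polynomially on $\mathbb R$. We have shown:

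$$M=O(t^{j+1})\quad\Longrightarrow\quad W_1,\dots,W_j\text{ are tame}. \tag{14}$$

*Hermite polynomials.* Let $\mathcal HW=W''-sW'+\xi W$, and let $\langle\cdot\rangle$ denote integration against the standard Gaussian measure. The monic Hermite polynomials $H_j$ form a complete orthogonal system, and

$$\mathcal HH_j=(\xi-j)H_j,\qquad H_j'=jH_{j-1},\qquad\langle H_j^2\rangle=j! .$$

If $W$ is tame and $\mathcal HW$ is a polynomial, integration by parts gives

$$\langle H_j\,\mathcal HW\rangle=(\xi-j)\langle H_jW\rangle. \tag{15}$$

**(a)** By (7) and Lemma 6, the zero function satisfies (12) and (13) on compact intervals up to an error $O(|\sigma|\rho^{\xi-1}+\rho^{\xi+1})$. So $W(\cdot\,;0,\rho)$, its derivative and $M(0,\rho)$ are of this order.

If $\sigma\neq0$, then $\xi=n$ is an integer, and the coefficient of $\rho^{n-1}$ satisfies $\mathcal HW_{n-1}=-\sigma s^n$. If $M_0=0$, then (14) and (15) give $\langle H_ns^n\rangle=0$. But this number is $n!$.

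**(b)** The coefficient $W_1$ of $h$ satisfies $\mathcal HW_1=0$ and $W_1(-L)=1$. If $\xi\notin\mathbb N$ and $M_h(0,0)=0$, then (14) and (15) make $W_1$ orthogonal to every $H_j$. This is impossible.

Let $\xi=n\in\mathbb N$. On either half-line, any solution of the linearization of (13) solves $\mathcal HW=0$ and grows polynomially, as does its derivative. Its Wronskian with $H_n$ is a constant times $e^{s^2/2}$, and so vanishes. Thus $W_1$ is a nonzero multiple of $H_n$, and it solves the linearization of (13) on both half-lines. This says $M_h(0,0)=0$.

**(c)** Put $m=\xi-1\ge1$ and

$$\Gamma(v)=\int_0^v\frac{d\tilde v}{k(0,0,\tilde v)}=g'(Y_w)\big(g^{-1}(v)-Y_w\big)=v+\Gamma_2v^2+\Gamma_3v^3+O(v^4).$$

Since $g$ is a Möbius transformation of $p$, we have $Sg=Sp$. The rule for the Schwarzian of an inverse function gives

$$6(\Gamma_3-\Gamma_2^2)=S\Gamma(0)=-Sp(Y_w)/g'(Y_w)^2>0 .$$

In particular, $\Gamma_3>0$.

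By (b), it suffices to exclude $M(h,0)=O(h^4)$. Suppose this holds, so that $W_1,W_2,W_3$ are tame. Rescale $h$ so that $W_1'=H_m$. At $\rho=0$, equation (12) reads $(\Gamma(W'))'-sW'+\xi W=0$. Hence

$$\mathcal HW_2=-\Gamma_2(H_m^2)',\qquad \mathcal HW_3=-\big(\Gamma_3H_m^3+2\Gamma_2H_mW_2'\big)' .$$

By (15), $W_2$ is a polynomial. Apply (15) with $j=m+1$ to both equations, using $\langle H_{m+1}F'\rangle=\langle H_{m+2}F\rangle$. This gives

$$\Gamma_2\langle H_{m+2}H_m^2\rangle=0,\qquad \Gamma_3\langle H_{m+2}H_m^3\rangle+2\Gamma_2\langle H_{m+2}H_mW_2'\rangle=0 . \tag{16}$$

We use the classical formula

$$\langle H_iH_jH_l\rangle=\frac{i!\,j!\,l!}{(r-i)!\,(r-j)!\,(r-l)!},\qquad r=\frac{i+j+l}2 .$$

It holds when $r$ is an integer and $r\ge i,j,l$; otherwise the left side is zero. In particular,

$$H_m^2=\sum_{j=0}^m\Omega_jH_{2j},\qquad\Omega_j=\frac{m!^2}{j!^2\,(m-j)!}>0 .$$

It follows that $\langle H_{m+2}H_m^3\rangle=\sum_j\Omega_j\langle H_{m+2}H_mH_{2j}\rangle>0$, since every term is nonnegative and the term $j=1$ is positive.

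If $m$ is even, then $\langle H_{m+2}H_m^2\rangle>0$. So (16) gives $\Gamma_2=0$ and then $\Gamma_3=0$, a contradiction.

If $m$ is odd, (15) gives

$$W_2'=\Gamma_2\sum_{j=1}^m\Omega_j\frac{2j(2j-1)}{2j-m-2}H_{2j-2}+\text{const}\cdot H_m .$$

The last term does not contribute to (16), by parity. The triple product formula yields

$$\langle H_{m+2}H_mW_2'\rangle=\Gamma_2\,m!^3(m+2)!\sum_{j=2}^m\binom{2j}{j}\frac{T_j}{2j-m-2},$$

where
$$T_j=\frac1{j!\,(m+2-j)!\,(j-2)!\,(m-j)!}.$$

The involution $j\mapsto m+2-j$ of $\{2,\dots,m\}$ preserves $T_j$ and reverses the sign of $2j-m-2$. Since $\binom{2j}j$ increases with $j$, each pair of terms has a positive sum. So the whole sum is nonnegative; it is empty for $m=1$. The left side of the second equation in (16) is therefore positive, again a contradiction. ∎

## 5. Proof of Theorem 1

By compactness, it suffices to prove the estimates along any sequence $\epsilon\to0$ with initial points converging to some $\mathbf x_0\in K$. Put $a=a(\mathbf x_0)$. The symbol $\partial$ denotes differentiation with respect to the initial point in a unit direction. For functions of $u$ or $s$, it is taken at fixed $u$ or $s$.

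### Step 1. Approach to the two-fold

Fix a small $\delta>0$. Lemma 4 applies to the Filippov orbit of $\mathbf x_0$ up to any time before it reaches $q$.

On the part of that orbit with $-3\delta\le u\le-\delta/2$, define $Y_0(t)$ by $p(Y_0)=B/(B-A)$. This value is close to $Y_w$. The regularized orbit satisfies

$$\epsilon\dot Y=D\cdot\big(p(Y)-p(Y_0(t))\big)+o(1),$$

with $D$ negative and bounded away from zero. Whenever $|Y-Y_0|$ exceeds a fixed positive number, $\epsilon|Y-Y_0|$ therefore decreases at a rate bounded below. Since $\epsilon Y=y\to0$, we get $Y-Y_0\to0$ uniformly for $-2\delta\le u\le-\delta$.

On this interval the orbit thus lies in $\mathcal N$ and $d\to0$. Lemma 4 gives $\partial w=O(1)$ and $\partial d=O(\rho^{-2})$ there.

Follow the orbit on $[-2\delta,-L\rho]$ for as long as it stays in $\mathcal N$. By (9),

$$|d|\le\theta E(u),\qquad E(u)=\exp\frac{u^2-4\delta^2}{4\rho^2}.$$

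For $u\ge-\delta$ this is exponentially small in $\rho^{-2}$. Then (10) and (11) give

$$|\alpha|\le C\big(1+|a|+|\sigma|\,|\log|u||\big)$$

for small $\rho$, with $C$ independent of $\delta$. So $|\zeta|=|\alpha||u|^{\xi-1}<\theta$ if $\delta$ was chosen small enough. The orbit therefore stays in $\mathcal N$ up to $u=-L\rho$.

Put $h=w(-L\rho)/\rho$. If $\sigma=0$, then $\alpha(-\delta)\to a$, and the error term in (10) contributes $O(\rho^2\log(1/\rho))$. By dominated convergence in the variable $\eta$,

$$\int_{-\delta}^{-L\rho}\eta^2\psi_1\frac{du}u\longrightarrow-\int_0^{-\theta}\eta\,\psi_1(0,\eta,0)\,d\eta .$$

Hence there is a constant $C_0>0$, independent of $\mathbf x_0$, such that

$$h=\rho^{\xi-1}(C_0a+o(1))\ \text{ if }\sigma=0,\qquad h=O\big(\rho^{\xi-1}\log(1/\rho)\big)\ \text{ if }\sigma\neq0 . \tag{17}$$

Differentiating (9) gives

$$(\partial w)'=u^{-1}\big(\xi+O(\eta^2)\big)\partial w+\partial d,\qquad \rho^2(\partial d)'=u(\Lambda+d\Lambda_d)\,\partial d+d\Lambda_\zeta\,\partial w .$$

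By variation of constants, the second equation yields

$$|\partial d(u)|\le C\rho^{-2}E(u)\Big(1+\sup_{[-2\delta,u]}|\partial w|\Big).$$

Insert this in the first equation on $[-\delta,-L\rho]$ and use (11). The supremum has an exponentially small coefficient and can be absorbed, so $\partial w=O(|u|^\xi)$. Thus $\partial h=O(\rho^{\xi-1})$, and both $d$ and $\partial d$ are exponentially small at $u=-L\rho$.

### Step 2. Crossing $-L\le s\le L$

Equation (12) depends smoothly on $\rho$ and on the initial data. So at $s=L$,

$$W=O(|h|+\rho),\qquad\partial W=O(\rho^{\xi-1}).$$

Up to exponentially small errors, also $d=M(h,\rho)$ and $\partial d=M_h(h,\rho)\,\partial h$. We claim that

$$d(L)=\rho^J\big(P(a)+o(1)\big),\qquad\partial d(L)=O(\rho^J), \tag{18}$$

with $J$ and $P$ as in the theorem. This follows from (17) and Proposition 7.

*Case (i).* Take $J=\xi-1$ and $P(a)=M_h(0,0)C_0a$.

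*Case (ii).* Here $M(h,\rho)=M(0,\rho)+O(\rho|h|+h^2)$. Take $J=\xi-1$ and $P=M_0$.

*Case (iii).* Give $\rho$ weight $1$ and $h$ weight $m=\xi-1$. In the Taylor polynomial of $M$ of degree $3m$, let $M_J$ be the nonzero part of lowest weight $J$. Proposition 7 gives $m+1\le J\le3m$. Since $h=O(\rho^m)$, the Taylor remainder is $O(\rho^{3m+1})$ and its $h$-derivative is $O(\rho^{3m})$. So (18) holds with $P(a)=M_J(C_0a,1)$, a nonzero polynomial of degree at most $3$. For the truncated system, $M$ is independent of $\rho$, so $M_J$ is a multiple of $h^\ell$.

From now on we use $P(a)\neq0$, and $\pm$ denotes its sign.

### Step 3. Departure from the repelling manifold

For $s\ge L$, equation (9) and Lemma 6 give

$$d'=s\Lambda d,\qquad W'=s^{-1}\big(\xi+O(s^{-2})\big)W+O(\rho s)+d . \tag{19}$$

Let $s_*$ be the first value at which the orbit leaves $\mathcal N$. Since $W$ and $d$ tend to zero on bounded intervals, $s_*\to\infty$. For $L\le t\le s\le s_*$,

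$$|d(t)|\le|d(s)|\,e^{-(s^2-t^2)/4}.$$

With (18), this gives $s_*=O(\sqrt{\log(1/\rho)})$. So any positive power of $\rho$, times any power of $s_*$, tends to zero. We also have

$$\int_L^{s_*}s|d|\,ds\le2\theta,\qquad\int_L^s(s/t)^\xi|d(t)|\,dt\le C\,\frac{|d(s)|}s . \tag{20}$$

The first bound follows from $|d|'\ge s|d|/2$. For the second, split the integral at $s/2$ and use $s^2-t^2\ge s(s-t)$.

Variation of constants in (19) now gives
$$|W(s)|\le o(1/s_*)+C|d(s)|/s.$$
Hence $u=\rho s$ and $\zeta=W/s$ tend to zero uniformly on $[L,s_*]$. The orbit must therefore leave $\mathcal N$ through $d=\pm\theta$.

On this interval $\Lambda=1+o(1)+O(1/s+|d|)$. So

$$J\log(1/\rho)+O(1)=\int_L^{s_*}s\Lambda\,ds=\tfrac12s_*^2\,(1+o(1)).$$

Thus $s_*^2\sim J\log(1/\epsilon)$, and the exit occurs at

$$u=R:=\rho s_*\sim\sqrt{\frac J\kappa\,\epsilon\log\frac1\epsilon}. \tag{21}$$

For the derivatives, put $r=\partial d/d$. Then $r(L)=O(1)$ by (18), and

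$$r'=\Lambda_\zeta\,\partial W+s\,d\,\Lambda_d\,r,\qquad(\partial W)'=s^{-1}\big(\xi+O(s^{-2})\big)\partial W+r\,d .$$

Let $\bar r(s)=\max_{[L,s]}|r|$. The second equation and (20) give

$$|\partial W(s)|\le C\rho^{\xi-1}s^\xi+C\,\bar r(s)|d(s)|/s .$$

The first equation then gives $\bar r(s)\le C+C\int_L^st|d(t)|\bar r(t)\,dt$. By (20) and Gronwall's inequality, $\bar r=O(1)$. At the exit we conclude that

$$\partial W=O(1/s_*),\qquad\partial s_*=-\frac{r}{s_*\Lambda}=O(1/s_*).$$

Let $\mathbf x_*=(x_*,y_*,z_*)$ be the exit point. There $v=\Psi\pm\theta\to\pm\theta$, and $y=\epsilon Y$ with $Y$ a smooth function of $(u,w,v,\rho)$. Therefore

$$\Big(\frac{x_*}R,\frac{y_*}{R^2},\frac{z_*}R\Big)\to(1,0,\mu_+),\qquad Y\to g^{-1}(\pm\theta). \tag{22}$$

Moreover, $\partial x_*$ and $\partial z_*$ are $O(\rho/s_*)$, and $\partial y_*=O(\rho^2)$. That is,

$$|\partial x_*|+|\partial z_*|+|\partial y_*|/R=O(\rho/s_*). \tag{23}$$

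### Step 4. The jump

Regard $R$ as a constant and rescale

$$(x,y,z,t)=(R\bar x,R^2\bar y,R\bar z,R\bar t).$$

The rescaled fields converge to $X_0^\pm$ in $C^1_{\rm loc}$. The regularization parameter becomes $\epsilon/R^2=\kappa/s_*^2\to0$.

At $(1,0,\mu_+)$, the limiting fields give

$$\frac{d\bar y}{d\bar t}=(\beta+b\mu_+)\big(p(Y)-p(Y_w)\big).$$

So in a fixed neighbourhood of this point, $\pm d\bar y/d\bar t$ has a positive lower bound whenever

$$\pm(Y-Y_w)\ge\tfrac12\,|g^{-1}(\pm\theta)-Y_w| .$$

This inequality holds initially by (22), and it is preserved because $Y$ moves away from $Y_w$. Hence, on a fixed short interval $[0,\bar t_1]$, the orbit converges to the $X_0^\pm$-orbit of $(1,0,\mu_+)$. By (4) and (5), the rescaled linearized flow is bounded on this interval.

We now continue the limiting Filippov orbit. Put $I=x-cz/\beta$, a first integral of $X_0^+$.

*Sign $+$.* The orbit follows $X_0^+$ in $\{\bar y>0,\ \bar z>0\}$, with $I=I_+$.

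*Sign $-$.* The orbit follows $X_0^-$ and returns to $\Sigma$ at time $2$, at the point $(-1,0,z^*)$. If $z^*\ge0$, it continues along $X_0^+$, with $I=I_-$.

If $z^*<0$, it slides along an orbit of (1). Since $z^*+\mu_-=(c+\gamma)/b>0$, the slope $\mu=\bar z/\bar x$ starts in $(0,\mu_-)$. Under (1),

$$\dot\mu=-b(\mu-\mu_+)(\mu-\mu_-)<0 .$$

So the orbit reaches $\bar z=0$ in finite time, at $\bar x=I_-<0$, and then follows $X_0^+$.

After time $\bar t_1$, these orbits meet $\Sigma$ only where $\bar x<0$. There $B>0$, so all their points are regular, and Lemma 4 applies.

Hence, at some fixed rescaled time, the orbit is at a point

$$\mathbf x_1=(R\bar x,R^2\bar y,R\bar z),$$

where $(\bar x,\bar y,\bar z)$ converges to a point with $\bar y>0$, $\bar z>0$ and $I=I_\pm$. Let $V$ be the solution of (4) that equals $\partial\mathbf x_*$ at $\mathbf x_*$. Since the rescaled linearized flow is bounded, $V$ still satisfies the bound (23) at $\mathbf x_1$.

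### Step 5. Following $U$

Return to the original variables, with $t=0$ at $\mathbf x_1$. Let $T$ be slightly larger than the travel time along $U$ from $q$ to $q_{\rm out}$. We claim that on $[0,T]$,

$$\dot y\ge C^{-1}(R+t),\qquad|D|\le C(R+t). \tag{24}$$

The second bound holds because $D(q)=0$ and $|\mathbf x(t)|\le C(R+t)$.

For the first, note that as long as $y$ increases we have $y/\epsilon\ge C^{-1}s_*^2\to\infty$. So $1-p=o(1)$, and the orbit is uniformly close to $U$. Since $A(\mathbf x_1)\ge C^{-1}R$ and $(X^+A)(q)=b>0$, we get $A\ge C^{-1}(R+t)$ on a fixed initial interval. On the rest of $[0,T]$ this follows from $A>0$ on $U$. Finally $\dot y=A-(1-p)D$, so $y$ keeps increasing and (24) holds.

By (24), $y\ge t^2/(2C)$. Gronwall's inequality shows that the orbit differs from the $X^+$-orbit of $\mathbf x_1$ by

$$O\Big(\int_0^T(1-p(y/\epsilon))\,dt\Big)=O(\tau(\epsilon)).$$

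It crosses $\{y=\nu\}$ transversally. Hence $\mathcal L_\epsilon$ is defined and $C^1$, and

$$\mathcal L_\epsilon=\mathcal T(\mathbf x_1)+O(\tau)=q_{\rm out}+R\,D\mathcal T(q)(\bar x,0,\bar z)+O(R^2+\tau).$$

Since $D\mathcal T(q)X^+(q)=0$, the middle term equals $R(\bar x-c\bar z/\beta)\mathbf e$. With (21), this proves (2). Since $\delta$ can be taken arbitrarily small, the steps above also prove the stated convergence of orbits.

It remains to bound $V$. Put

$$\mathsf n(t)=\max_{t'\le t}\Big(|V_x|+|V_z|+\frac{|V_y|}{R+t'}\Big),\qquad\Theta(t)=\int_0^t\big(1+(R+t')\chi\big)\,\mathsf n\,dt' .$$

The $x$- and $z$-components of (4) give $|V_x|+|V_z|\le\mathsf n(0)+C\Theta$. The $y$-component, together with $|D|\le C(R+t)$, gives

$$|V_y(t)|\le R\,\mathsf n(0)+C\int_0^t(|V_x|+|V_z|)\,dt'+C(R+t)\Theta(t)\le C(R+t)\big(\mathsf n(0)+\Theta(t)\big).$$

So $\mathsf n\le C(\mathsf n(0)+\Theta)$. By (5) and (24), $\int_0^T(R+t)\chi\,dt\le C$. Gronwall's inequality now yields

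$$\mathsf n(T)\le C\,\mathsf n(0)=O(\rho/s_*).$$

The vector $\partial\mathcal L_\epsilon$ is the projection of $V$ along $X_\epsilon$ onto $\{y=\nu\}$, and this projection is bounded. Since $\rho/s_*=O(\sqrt{\epsilon/\log(1/\epsilon)})$, estimate (3) follows. ∎

## 6. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2(a).** By Proposition 7 and the implicit function theorem, there is $h(\rho)=O(\rho^{\xi+1})$ with $M(h(\rho),\rho)=0$. The corresponding solution has $W=O(\rho^{\xi+1})$ on $[-L,L]$, and $d=0$ at both ends.

Thus $\alpha=O(\rho^2)$ at $u=\pm L\rho$. Continue the solution outwards on both sides. Then $d$ remains zero, and (10) and (11) give

$$\alpha=O\big(\rho^2\log(1/\rho)\big)\qquad\text{for }L\rho\le|u|\le\theta .$$

So the solution stays in $\mathcal N$ on these intervals. On $|u|\le\theta$ we have $w\to0$ uniformly and $y=O(\epsilon)$. Take $u_0=\theta$. ∎

**Proof of Theorem 2(b).** Let $\xi=n$. Write $g=\mathfrak m\circ p$, where the Möbius map $\mathfrak m$ depends only on $X^\pm(q)$. Near $Y_w$, put

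$$p_1(Y)=\mathfrak m^{-1}\big(g'(Y_w)(Y-Y_w)\big).$$

Then $p_1-p=O((Y-Y_w)^2)$. Let $\vartheta$ be a smooth compactly supported function equal to $1$ near $0$. Replace $p$ by

$$p+\vartheta\big((Y-Y_w)/r\big)\,(p_1-p).$$

The change is $O(r)$ in $C^1$, and it preserves (R) for small $r$.

Now $g$ is affine near $Y_w$, so $k\equiv1$ near $v=0$, and (12) is exactly $\mathcal HW=0$. We may take

$$\Psi=\zeta\,\frac{sH_n'(s)}{H_n(s)},\qquad s=1/\eta,$$

which is analytic near $\eta=0$. The solutions of (13) are then the multiples of $H_n$, and $M\equiv0$.

Consider a sequence $\epsilon\to0$ with initial points converging in $K$. Step 1 of Section 5 applies unchanged. At $s=L$ it gives $W=O(\rho^{n-1})$ and $d=O(e^{-C_1/\rho^2})$ for some $C_1>0$.

Since $\Lambda$ is bounded, (9) shows that $d$ remains exponentially small up to some fixed $u_0>0$, as long as the orbit stays in $\mathcal N$. By (10), $w=O(u^n)$ there. So, for $u_0$ small, the orbit does stay in $\mathcal N$ up to $u_0$. At that point $I=I_+u_0+O(u_0^n)$, which is negative and bounded away from zero.

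For the truncated system,

$$X_\epsilon I=-(1-p)\,\frac{b\beta+c\gamma}{b\beta}\le0 .$$

Since $I(q_{\rm out})=0$, the rest of the orbit stays bounded away from $q_{\rm out}$. The earlier part is close either to $\Sigma$ or to the incoming Filippov orbit. That Filippov orbit does not contain $q_{\rm out}$, because $U$ never returns to $\Sigma$. ∎

**Proof of Corollary 3.** Let $T$ be the time at which the Filippov orbit of $q_{\rm out}$ reaches the given point. Choose a compact neighbourhood $K\subset\mathcal B$ of that point on which $P(a)\neq0$.

By Lemma 4, there is a closed disc $\Pi\subset\{y=\nu\}$ about $q_{\rm out}$ such that, for all small $\epsilon$, the time-$T$ map of $X_\epsilon$ sends $\Pi$ into $K$ with uniformly bounded derivative. Otherwise, a sequence of initial points tending to $q_{\rm out}$, with $\epsilon\to0$, would contradict the lemma.

By (2) and (3), the composition of this map with $\mathcal L_\epsilon$ sends $\Pi$ into itself and has derivative $O(\sqrt{\epsilon/\log(1/\epsilon)})$. The contraction mapping theorem completes the proof. ∎
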